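# ON THE UNWEIGHTED MOMENTS OF HECKE SERIES AT CENTRAL POINTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Hecke series $H_j(s)$ of the Maass forms of the full modular group we establish
$$\sum_{\kappa_j\le K}H_j^3(\tfrac12)=K^2Q_3(\log K)+O(K^{9/5+\varepsilon})$$
and
$$\sum_{\kappa_j\le K}H_j^4(\tfrac12)=K^2Q_6(\log K)+O(K^{119/60+\varepsilon}).$$
The sums carry no harmonic weight. The polynomials $Q_3$ and $Q_6$ have degrees three and six, and their leading coefficients are those predicted by random matrix theory.

## 1. Introduction and statement of results

This paper evaluates the third and fourth moments of central values of Hecke series when every form is counted with weight one.

Let $\{\psi_j\}$ be an orthonormal basis of Hecke–Maass cusp forms for $\mathrm{PSL}(2,\mathbb Z)$. Denote by $\frac14+\kappa_j^2$ the Laplace eigenvalue of $\psi_j$, by $t_j(n)$ its Hecke eigenvalues, and by $\rho_j(1)$ its first Fourier coefficient. Put
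$$H_j(s)=\sum_{n=1}^\infty t_j(n)n^{-s}\quad(\Re s>1),\qquad \alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j}.$$
The function $H_j$ extends to an entire function. One has $H_j(\frac12)\ge0$ by Katok–Sarnak [16], with equality when $\psi_j$ is odd. The letter $\varepsilon$ stands for a small positive number which may change from line to line. A quantity is *negligible* if it is $O_A(K^{-A})$ for every $A$.

Ivić [11] proved that, for $k=3,4$,
$$\sum_{\kappa_j\le K}\alpha_jH_j^k(\tfrac12)=K^2P_{k(k-1)/2}(\log K)+O(K^{(k+2)/4+\varepsilon}),\tag{1.1}$$
where $P_m$ is a polynomial of degree $m$. He also conjectured that, once the continuous spectrum is included, such a formula holds for each $k$ with an error $O(K^{1+c_k+\varepsilon})$, where $c_k<1$ and possibly $c_k=0$. The value $c_k=0$ is known for $k=1$ (Ivić–Jutila [12]), $k=2$ (Motohashi, see [22]) and $k=3$ (Qi [23]), while [11] gives $c_4=\frac13$. The exponents in (1.1) come from the sixth and eighth moments of $\zeta(s)$, whose classical bounds have recently been improved by de Faveri and Pandey [4]. For upper bounds for fifth moments see Khan [17] and Blomer–Khan [1].

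All these asymptotic formulas contain the factor $\alpha_j$, which is imposed by Kuznetsov's trace formula. It is observed in [11] that random matrix theory also predicts the moments without this factor, and that the methods used there do not reach them. We shall prove these predictions for $k=3$ and $k=4$.

Let
$$d\mu_p(\theta)=\frac2\pi\,\frac{(1+p^{-1})\sin^2\theta}{1-2p^{-1}\cos2\theta+p^{-2}}\,d\theta\qquad(0\le\theta\le\pi)$$
be the Plancherel measure at the prime $p$, and set
$$a_k^*=\prod_p\Big(1-\frac1p\Big)^{k(k-1)/2}\int_0^\pi\Big(1-\frac{2\cos\theta}{\sqrt p}+\frac1p\Big)^{-k}d\mu_p(\theta).\tag{1.2}$$

**THEOREM 1.** *There is a polynomial $Q_3$ of degree three, with leading coefficient $a_3^*/9$, such that*
$$\sum_{\kappa_j\le K}H_j^3(\tfrac12)=K^2Q_3(\log K)+O_\varepsilon(K^{9/5+\varepsilon}).$$

**THEOREM 2.** *There is a polynomial $Q_6$ of degree six, with leading coefficient $2a_4^*/135$, such that*
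$$\sum_{\kappa_j\le K}H_j^4(\tfrac12)=K^2Q_6(\log K)+O_\varepsilon(K^{119/60+\varepsilon}).$$

There are asymptotically $K^2/12$ forms with $\kappa_j\le K$. The conjectures of [3] therefore predict the leading coefficient
$$\frac{a_k^*g_k}{12\,\big(\tfrac12k(k-1)\big)!},$$
with the geometric factors $g_3=8$ and $g_4=128$ recorded in [11]. This agrees with both theorems.

The results fall short of the main problems raised in [11]. They give no asymptotic formula for $k\ge5$ and do not lower $c_4$. Their error terms are also weaker than those in (1.1).

## 2. Earlier work on the removal of $\alpha_j$

By Rankin–Selberg theory,
$$\alpha_j=\frac2{L_j(1)},\qquad L_j(s)=\zeta(2s)\sum_{\ell=1}^\infty t_j(\ell^2)\ell^{-s}=\sum_{n=1}^\infty c_j(n)n^{-s},\tag{2.1}$$
where $L_j$ is the symmetric square $L$-function.

Our starting point is the idea of Kowalski and Michel [18], from the level aspect, of replacing $L_j(1)$ by a short Dirichlet polynomial. Such approximations for Maass forms were studied by Luo [21]. The resulting twisted fourth moment will be reduced to an additive divisor problem, as was done in the level aspect by Duke–Friedlander–Iwaniec [6] and Kowalski–Michel–VanderKam [19].

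We use the following known estimates. First, $\kappa_j^{-\varepsilon}\ll\alpha_j\ll\kappa_j^\varepsilon$ by [9] and [13]. Next, the spectral large sieve [5] states that
$$\sum_{\kappa_j\le K}\alpha_j\Big|\sum_{n\le N}a_nt_j(n)\Big|^2\ll(K^2+N^{1+\varepsilon})\sum_{n\le N}|a_n|^2.\tag{2.2}$$
With the approximate functional equation it gives the standard bound
$$\sum_{\kappa_j\le K}\alpha_j|H_j(\tfrac12+it)|^4\ll K^{2+\varepsilon}\qquad(|t|\le\log K).\tag{2.3}$$
By Ivić [10] and Jutila [14],
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j^k(\tfrac12)\ll GK^{1+\varepsilon}\qquad(k=3,4;\ K^{1/3}\le G\le K).\tag{2.4}$$
Finally, Jutila [15] proved that
$$\sum_{\kappa_j\le K}H_j^{12}(\tfrac12)\ll K^{4+\varepsilon}.\tag{2.5}$$

These bounds alone do not suffice for $k=4$. Inequality (2.2) leaves open the possibility that the approximation to $L_j(1)$ fails for about $K$ forms, and (2.5) allows that many forms to carry the whole fourth moment.

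We reduce the exceptional set by means of Rankin–Selberg convolutions of symmetric squares, following Duke–Kowalski [7] and Luo [21]. To dispense with the Ramanujan conjecture we use Schur polynomials, as Brumley, Thorner and Zaman do in [2]. For $k=3$ we use instead a mean value estimate weighted by $H_j^2(\frac12)$, which exploits the sparseness of the squares.

## 3. Formulas for products of Hecke series

Let $K$ be large and write $k=\nu+2$, where $\nu=1$ or $2$. The parameters used in the proofs of the theorems are
$$\begin{aligned}\delta&=\tfrac1{60},&Y&=K^{1/6}&&(k=4),\\ \delta&=\tfrac15,&Y&=K^{2/5}&&(k=3),\end{aligned}\qquad\qquad U=K^\delta.\tag{3.1}$$

Fix a smooth non-increasing function $v$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
$$\omega_j=\sum_n\frac{c_j(n)}n\,v\Big(\frac nY\Big)=\sum_{\ell\le2Y}\beta_\ell\,t_j(\ell^2),\qquad\beta_\ell=\frac1\ell\sum_{d\ge1}\frac{v(d^2\ell/Y)}{d^2}.\tag{3.2}$$
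Then $0\le\beta_\ell\le\zeta(2)/\ell$, and $\beta_\ell\to\zeta(2)/\ell$ as $Y\to\infty$. The following lemma is proved in Section 8.

**LEMMA 1.** *We have $\omega_j\ll(\kappa_jY)^\varepsilon$. With the choices (3.1),*
$$\sum_{K\le\kappa_j\le4K}\alpha_jH_j^k(\tfrac12)\,|L_j(1)-\omega_j|\ll K^{2-\delta+\varepsilon}.$$

We next recall Motohashi's formula [22, Lemma 3.8]. Let $h$ be even and entire, with $h(\pm\frac i2)=0$ and $h(r)\ll\exp(-c|r|^2)$ in each horizontal strip. For $f\ge1$ define
$$\mathcal H(f)=\sum_j\alpha_jH_j^2(\tfrac12)t_j(f)h(\kappa_j),\qquad \mathcal E(f)=\frac1\pi\int_{-\infty}^\infty\frac{|\zeta(\frac12+ir)|^4}{|\zeta(1+2ir)|^2}\,\tau_r(f)h(r)\,dr,$$
where $\tau_r(f)=\sum_{ab=f}(a/b)^{ir}$. Then $\mathcal H(f)+\mathcal E(f)=\mathcal H_1+\dots+\mathcal H_6$, where
$$\begin{aligned}
\mathcal H_1&=-2\pi^{-3}i\big\{(\gamma-\log(2\pi\sqrt f))\hat h'(\tfrac12)+\tfrac14\hat h''(\tfrac12)\big\}d(f)f^{-1/2},\\
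\mathcal H_2&=\pi^{-3}\sum_{m\ge1}m^{-1/2}d(m)d(f+m)\Psi^+(m/f),\\
\mathcal H_3&=\pi^{-3}\sum_{m\ge1}(f+m)^{-1/2}d(m)d(f+m)\Psi^-(1+m/f),\\
\mathcal H_4&=\pi^{-3}\sum_{1\le m<f}m^{-1/2}d(m)d(f-m)\Psi^-(m/f),\\
\mathcal H_5&=-(2\pi^3)^{-1}f^{-1/2}d(f)\Psi^-(1),\\
\mathcal H_6&=-12\pi^{-2}i\,\sigma_{-1}(f)f^{1/2}h'(-\tfrac i2).
\end{aligned}$$
Here $\hat h$ is the entire function given, for any $B\ge0$ and $\Re s>-B$, by
$$\hat h(s)=\int_{\Im r=-B}rh(r)\frac{\Gamma(s+ir)}{\Gamma(1-s+ir)}\,dr,\tag{3.3}$$
and
$$\Psi^+(x)=\int_{(-1)}\Gamma^2(\tfrac12-s)\tan(\pi s)\hat h(s)x^s\,ds,\qquad\Psi^-(x)=\int_{(-1)}\Gamma^2(\tfrac12-s)\frac{\hat h(s)}{\cos\pi s}x^s\,ds.$$

For $K\le T\le4K$ we apply this with
$$h(r)=h_T(r)=\frac{r^2+\frac14}{T^2}\Big\{g\Big(\frac rT\Big)+g\Big(-\frac rT\Big)\Big\},\qquad g(x)=\frac U{\sqrt\pi}\,e^{-U^2(x-1)^2}.$$
The outcome, proved in Section 6, is as follows.

**LEMMA 2.** *Fix $\eta>0$ and let $K^\eta\le U\le K^{1/5}$. For $K\le T\le4K$ and all $f\ge1$,*
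$$\mathcal H(f)+\mathcal E(f)=T^2\Big(a_U\log\frac T{\sqrt f}+b_U\Big)\frac{d(f)}{\sqrt f}+\mathcal N(f)+O\big((Kf)^\varepsilon(1+fU^6K^{-3})\big),\tag{3.4}$$
*where, with $d(n)=0$ for $n\le0$,*
$$\mathcal N(f)=T\sum_\pm\sum_{m\ge1}\frac{d(m)d(f\pm m)}{\sqrt m}\,W_\pm\Big(\frac{mT^2}f\Big).$$
*The numbers $a_U=4\pi^{-2}+O(U^{-2})$ and $b_U\ll1$, and the functions $W_\pm$, depend only on $U$. For fixed $l,A\ge0$,*
$$y^lW_\pm^{(l)}(y)\ll U^{1+l}(1+y/U^2)^{-A}.\tag{3.5}$$

Estimating the sum over $m$ trivially by (3.5), we obtain
$$\mathcal N(f)\ll(Kf)^\varepsilon U^2f^{1/2}.\tag{3.6}$$

It remains to express the other $\nu$ factors $H_j(\frac12)$ as a Dirichlet series. For even $\psi_j$ the functional equation gives
$$H_j^\nu(\tfrac12)=\frac1{\pi i}\int_{(1)}H_j^\nu(\tfrac12+z)X_j^\nu(z)e^{z^2}\frac{dz}z,\qquad X_j(z)=\pi^{-z}\prod_\pm\frac{\Gamma(\frac14+\frac z2\pm\frac{i\kappa_j}2)}{\Gamma(\frac14\pm\frac{i\kappa_j}2)}.$$
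For every $j$, let $A_j(T)$ be this integral with $X_j(z)$ replaced by $(T/2\pi)^z$. Recall that $H_j^2(s)=\zeta(2s)\sum_n d(n)t_j(n)n^{-s}$, and write $d_1=1$, $d_2=d$. Then
$$A_j(T)=\sum_n\frac{d_\nu(n)t_j(n)}{\sqrt n}V\Big(\frac n{T^\nu}\Big),\qquad V(y)=\frac1{\pi i}\int_{(1)}\frac{\zeta^{\nu-1}(1+2z)}{((2\pi)^\nu y)^z}\,e^{z^2}\frac{dz}z,\tag{3.7}$$
and $y^lV^{(l)}(y)\ll y^{-\varepsilon}(1+y)^{-A}$.

Put $G=10KU^{-1}\log K$ and suppose that $|\kappa_j-T|\le G$. The integrand representing $H_j^\nu(\frac12)-A_j(T)$ is regular at $z=0$, so we may integrate over $\Re z=0$. On this line, for $|z|\le\log K$, Stirling's formula gives
$$X_j^\nu(z)-(T/2\pi)^{\nu z}\ll|z|G/K.$$
The rest of the line is negligible. Hence, for even $\psi_j$,
$$H_j^\nu(\tfrac12)-A_j(T)\ll\frac GK\int_{-\log K}^{\log K}|H_j(\tfrac12+it)|^\nu\,dt+K^{-10}.\tag{3.8}$$

## 4. The basic formula for sums of $H_j^4(\frac12)$

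For $q\le4Y^2$ we shall evaluate
$$\mathcal M(q,T)=\sum_j\alpha_jH_j^2(\tfrac12)A_j(T)t_j(q)h_T(\kappa_j).$$
The Hecke relations give
$$\mathcal M(q,T)=\sum_{ab=q}\sum_{n\ge1}\frac{d_\nu(bn)}{\sqrt{bn}}\,V\Big(\frac{bn}{T^\nu}\Big)\mathcal H(an),\tag{4.1}$$
and here we insert (3.4). All terms except $\mathcal N$ are treated for both values of $\nu$ at once.

The $O$-term of (3.4) contributes
$$\ll K^\varepsilon\big(K^{\nu/2}+qU^6K^{3\nu/2-3}\big)\ll K^{1+\varepsilon}.\tag{4.2}$$

*The continuous spectrum.* The numbers $\tau_r(n)$ satisfy the Hecke relations too. Thus $\mathcal E$ contributes
$$-\frac1\pi\int_{-\infty}^\infty\frac{|\zeta(\frac12+ir)|^4}{|\zeta(1+2ir)|^2}\,A(r,T)\,\tau_r(q)h_T(r)\,dr,$$
where $A(r,T)$ is formed like $A_j(T)$ from $\zeta(s+ir)\zeta(s-ir)$.

Only $|r|\asymp K$ matters. For such $r$ we move the line of integration to $\Re z=\varepsilon$. The residues at $z=\frac12\pm ir$ are exponentially small, and Weyl's bound for $\zeta$ gives $A(r,T)\ll K^{\nu/3+\varepsilon}$. By the fourth moment of $\zeta$ and the bound $1/\zeta(1+2ir)\ll\log K$, the contribution is
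$$\ll UK^{1+\nu/3+\varepsilon}.\tag{4.3}$$

*The diagonal term.* Define $B_q(u,z)$ by
$$Z_q(u,z):=\sum_{ab=q}\sum_{n\ge1}\frac{d(an)\,d_\nu(bn)}{(an)^{1/2+u}(bn)^{1/2+z}}=\zeta^{2\nu}(1+u+z)B_q(u,z).$$
For $p\nmid q$ the Euler factor of $B_q$ is $(1-p^{-2-2u-2z})^{\nu-1}$. Therefore $B_q$ is holomorphic for $\Re(u+z)>-\frac12$. For $\Re(u+z)\ge-\frac12+\varepsilon$ it satisfies
$$B_q(u,z)\ll q^\varepsilon\max_{ab=q}\big|a^{-1/2-u}b^{-1/2-z}\big|.\tag{4.4}$$

The first term on the right of (3.4) contributes
$$\frac{T^2}{\pi i}\int_{(1)}\Big\{(a_U\log T+b_U)Z_q(0,z)+\frac{a_U}2\,\frac{\partial Z_q}{\partial u}(0,z)\Big\}\zeta^{\nu-1}(1+2z)\Big(\frac T{2\pi}\Big)^{\nu z}e^{z^2}\frac{dz}z.$$
We move the line to $\Re z=-\frac12+\varepsilon$, where the integral contributes $O(K^{2-\nu/2+\varepsilon})$. The pole at $z=0$ yields $T^2$ times a polynomial in $\log T$ of degree at most $3\nu$. The coefficient of $\log^{3\nu}T$ is
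$$a_UC_\nu B_q(0,0),\qquad C_\nu=2^{2-\nu}\Big(\frac{\nu^{3\nu-1}}{(3\nu-1)!}-\frac{\nu^{3\nu+1}}{(3\nu)!}\Big),\tag{4.5}$$
so that $C_1=\frac23$ and $C_2=\frac4{45}$.

*The term $\mathcal N$ for $\nu=2$.* We need the following case of Theorem 1 in the first paper of [6]. Let $a\ge1$, $0<|m|\le X/2$ and $P\ge1$. Let $F$ be smooth and supported in $[X,4X]$, with $F^{(l)}\ll_l(P/X)^l$. Then, uniformly in $a$ and $m$,
$$\sum_nd(n)d(an+m)F(an)=\int F(x)\Lambda_{a,m}\big(\log x,\log(x+m)\big)dx+O(P^{5/4}X^{3/4+\varepsilon}).\tag{4.6}$$
Here $\Lambda_{a,m}$ is a polynomial of degree at most one in each variable. Its coefficients depend only on $a$ and $m$, and are $O((a|m|)^\varepsilon)$.

By the identity $d(bn)=\sum_{c\mid(b,n)}\mu(c)d(b/c)d(n/c)$, the contribution of $\mathcal N$ to (4.1) is
$$\sum_{ab=q}\sqrt{\frac ab}\,\sum_{c\mid b}\mu(c)d\Big(\frac bc\Big)\sum_\pm\sum_{m\ge1}\frac{d(m)}{\sqrt m}\sum_{n\ge1}d(n)\,d(acn\pm m)\,F_1\Big(\frac{acn}{T^2}\Big),$$
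where
$$F_1(y)=y^{-1/2}V(by/a)W_\pm(m/y).$$
Note that $F_1$ does not depend on $T$.

Split $F_1$ by a smooth dyadic partition of unity into pieces supported in $[Z,4Z]$. Up to a negligible error we may assume
$$Z\le qK^\varepsilon,\qquad m\le ZU^2K^\varepsilon.$$
These conditions do not involve $T$ either.

After division by $K^\varepsilon UZ^{-1/2}$, each piece satisfies the hypotheses of (4.6) with $X=ZT^2$ and $P=U$. The error terms add up to
$$\ll K^\varepsilon q^{1/2}\max_Z\,(ZU^2)^{1/2}\cdot UZ^{-1/2}\cdot U^{5/4}(ZK^2)^{3/4}\ll q^{5/4}U^{13/4}K^{3/2+\varepsilon}.$$
By (3.1) this is $O(K^{473/240+\varepsilon})$, and $\frac{473}{240}<\frac{119}{60}$.

In the main terms we replace $\log(x\pm m)$ by $\log x$, at a total cost of $O(q^{3/2}U^4K^\varepsilon)=O(K)$. The substitution $x=yT^2$ then turns their sum into $T^2$ times a polynomial in $\log T$ of degree at most two.

Collecting these results we obtain, for $k=4$, the basic formula
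$$\mathcal M(q,T)=T^2\,\Pi_{q,K}(\log T)+O(K^{2-\delta+\varepsilon})\qquad(K\le T\le4K,\ q\le4Y^2).\tag{4.7}$$
The polynomial $\Pi_{q,K}$ is independent of $T$ and has degree at most $3\nu$. Its coefficient of degree $3\nu$ is given by (4.5).

## 5. Integration of the basic formula and the main term

The argument of this section applies to both values of $k$. Put $S(x)=\sum_{\kappa_j\le x}H_j^k(\frac12)$, and let $K\le K_1\le K_2\le4K$. By (2.1) and Lemma 1,
$$S(K_2)-S(K_1)=\tfrac12\sum_{K_1<\kappa_j\le K_2}\alpha_j\omega_jH_j^k(\tfrac12)+O(K^{2-\delta+\varepsilon}).$$

Consider the integral $\int_{K_1}^{K_2}h_T(r)\,dT/T$ for $r>0$. It is bounded. Since $\int_{-\infty}^\infty xg(x)\,dx=1$, it equals $1+O(K^{-2})$ for $K_1+G\le r\le K_2-G$. Outside $[K_1-G,K_2+G]$ it is negligible and decreases rapidly in $r$.

By (2.4), we may therefore replace the sharp cut-off by this integral, with an error $O(GK^{1+\varepsilon})$. Next we replace $H_j^\nu(\frac12)$ by $A_j(T)$. Odd forms contribute nothing, owing to the remaining factor $H_j^2(\frac12)$. For even forms, (3.8), (2.3) and Hölder's inequality show that the error is again $O(GK^{1+\varepsilon})$. Thus
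$$S(K_2)-S(K_1)=\tfrac12\sum_{\ell\le2Y}\beta_\ell\int_{K_1}^{K_2}\mathcal M(\ell^2,T)\frac{dT}T+O(K^{2-\delta+\varepsilon}).$$
Now (4.7) yields a polynomial $\Pi_K$, of degree at most $3\nu$, such that
$$S(K_2)-S(K_1)=x^2\Pi_K(\log x)\Big|_{K_1}^{K_2}+O(K^{2-\delta+\varepsilon}).\tag{5.1}$$

The polynomial still depends on $K$. We remove this dependence by comparing overlapping ranges. Put $D=\Pi_{2K}-\Pi_K$ and apply (5.1) both for $K$ and for $2K$. It follows that, for some constant $c$,
$$y^2D(\log K+\log y)-c\ll K^{-\delta+\varepsilon}\qquad(2\le y\le4).$$
The functions $1$ and $y^2\log^ly$, $0\le l\le3\nu$, are linearly independent on $[2,4]$. Hence the coefficients of the polynomial $D(\log K+\,\cdot\,)$ are $O(K^{-\delta+\varepsilon})$. The same then holds for the coefficients of $D$.

Consequently, as $K$ runs through the powers of two, $\Pi_K$ tends to a polynomial $Q_{3\nu}$, and the coefficients of $\Pi_K-Q_{3\nu}$ are $O(K^{-\delta+\varepsilon})$. Summing (5.1) over dyadic intervals gives
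$$S(x)=x^2Q_{3\nu}(\log x)+O(x^{2-\delta+\varepsilon}).\tag{5.2}$$

It remains to find the leading coefficient. By (4.5), the coefficient of degree $3\nu$ in $\Pi_K$ is
$$\tfrac14a_UC_\nu\sum_\ell\beta_\ell B_{\ell^2}(0,0).$$
We have $B_{\ell^2}(0,0)\ll\ell^{\varepsilon-1}$ by (4.4). By dominated convergence this coefficient tends to
$$\frac{C_\nu}6\sum_{\ell=1}^\infty\frac{B_{\ell^2}(0,0)}\ell.\tag{5.3}$$

Write $\chi_n(\theta)=\sin((n+1)\theta)/\sin\theta$ and $E_p(\theta)=(1-2p^{-1/2}\cos\theta+p^{-1})^{-1}$. The functions $\chi_n$ obey the Hecke relations and are orthonormal with respect to $\frac2\pi\sin^2\theta\,d\theta$. Moreover,
$$\sum_{n\ge0}d_\nu(p^n)\chi_n\,p^{-n/2}=(1-p^{-1})^{\nu-1}E_p^\nu\qquad(\nu=1,2).$$
Comparing Euler factors, we find that
$$B_q(0,0)=\prod_p\Big(1-\frac1p\Big)^{3\nu}\frac2\pi\int_0^\pi\chi_{\operatorname{ord}_pq}(\theta)E_p^k(\theta)\sin^2\theta\,d\theta.$$
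Finally, $3\nu=\frac12k(k-1)$ and
$$\sum_{n\ge0}\chi_{2n}(\theta)p^{-n}=\frac{1+p^{-1}}{1-2p^{-1}\cos2\theta+p^{-2}}.$$
The sum in (5.3) therefore equals $a_k^*$, and the leading coefficient of $Q_{3\nu}$ is $C_\nu a_k^*/6$. For $k=4$ this is $2a_4^*/135$. Theorem 2 follows, subject to Lemmas 1 and 2.

## 6. The estimates for the integral transforms

We now prove Lemma 2. For $B\ge2$ the function $\log|\Gamma(B+iy)|$ is even in $y$, and its derivative has absolute value
$$\sum_{n\ge0}\frac{|y|}{(B+n)^2+y^2}\le\arctan\frac{|y|}{B-1}.$$
Hence, for $s=-1+it$ and $r=u-iB$,
$$\Big|\frac{\Gamma(s+ir)}{\Gamma(1-s+ir)}\Big|\le\Big|\frac{\Gamma(B+i(u+t))}{\Gamma(B+i(u-t))}\Big|\le\exp\Big\{2\min(|u|,|t|)\arctan\frac{|u|+|t|}{B-1}\Big\}.\tag{6.1}$$
On the line $\Re s=-1$ we also have
$$\Gamma^2(\tfrac12-s)\ll(1+t^2)e^{-\pi|t|},\qquad|\tan\pi s|\le1,\qquad|\cos\pi s|\ge1.$$

*The range $|t|>UK^\varepsilon$.* Take $B=T/U$ in (3.3), so that $g(\pm r/T)\ll g(\pm u/T)$. There are three cases.

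- If $|u|\le\frac32T$ and $|t|\le2T$, then (6.1) is at most $\exp(\pi|t|-2|t|/(5U))$.
- If $|u|\le\frac32T$ and $|t|>2T$, then (6.1) is at most $\exp(\frac34\pi|t|)$.
- If $|u|>\frac32T$, we bound (6.1) by $\exp(\pi\min(|u|,|t|))$. The integral over $t$ is then $O(|u|^3)$, and the Gaussian factor makes the integral over $u$ negligible.

Thus this range contributes $O_A(K^{-A}x^{-1})$ to $\Psi^\pm(x)$.

*The range $|t|\le UK^\varepsilon$.* Take $B=2$. The values $|u|\notin[\frac12T,\frac32T]$ contribute $O_A(K^{-A}e^{\pi|t|})$ to $\hat h(s)$. The two remaining segments can be moved to the real axis with an error of the same size. There Stirling's formula gives
$$\frac{\Gamma(s+ir)}{\Gamma(1-s+ir)}=|r|^{2s-1}e^{i\pi(s-1/2)\operatorname{sgn}r}\Big(1+O\Big(\frac{(1+|s|)^3}{T^2}\Big)\Big).$$

Fix a smooth function $\xi$, supported in $[\frac13,2]$ and equal to $1$ on $[\frac12,\frac32]$, and put
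$$\varphi(s)=\int_0^\infty x^{2s+2}g(x)\xi(x)\,dx.$$
We obtain
$$\hat h(s)=-2i\cos(\pi s)\,T^{2s+1}\varphi(s)+O\big(T^{2\Re s-1}(1+|s|)^3e^{\pi|t|}\big).\tag{6.2}$$
The same computation proves (6.2) for $|s-\frac12|\le\frac14$. The function $\varphi$ is entire, and partial integration shows that $\varphi(s)\ll(1+|t|/U)^{-A}$ in each vertical strip.

Define
$$W_+(y)=\frac2{\pi^3i}\int_{(-1)}\Gamma^2(\tfrac12-s)\sin(\pi s)\varphi(s)y^s\,ds,\qquad W_-(y)=\frac2{\pi^3i}\int_{(-1)}\Gamma^2(\tfrac12-s)\varphi(s)y^s\,ds.$$
Both integrands are holomorphic for $\Re s<\frac12$. Moving the line to $\Re s=0$ or to $\Re s=-A$ gives (3.5).

Integrating the error term of (6.2) over $|t|\le UK^\varepsilon$, we find, uniformly for $x>0$,
$$\Psi^\pm(x)=\pi^3T\,W_\pm(xT^2)+O(U^6K^{\varepsilon-3}x^{-1}).$$
Therefore $\mathcal H_2+\mathcal H_4$ equals $\mathcal N(f)$ up to the error allowed in (3.4).

For $x\ge1$ the last formula and (3.5) give $\Psi^-(x)\ll U^6K^{\varepsilon-3}x^{-1}$. So $\mathcal H_3$ and $\mathcal H_5$ are absorbed by the same error term. This is also true of $\mathcal H_6$, since $h_T'(-\frac i2)\ll\exp(-U^2/2)$.

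Lastly, Cauchy's formula on the circle $|s-\frac12|=1/\log T$, applied to (6.2), gives
$$\hat h'(\tfrac12)=2\pi iT^2\varphi(\tfrac12)+O(\log T),$$
$$\hat h''(\tfrac12)=4\pi iT^2\big(2\varphi(\tfrac12)\log T+\varphi'(\tfrac12)\big)+O(\log^2T).$$
Thus $\mathcal H_1$ supplies the first term on the right of (3.4), with
$$a_U=4\pi^{-2}\varphi(\tfrac12),\qquad b_U=a_U(\gamma-\log2\pi)+2\pi^{-2}\varphi'(\tfrac12).$$
Since $\varphi(\frac12)=1+O(U^{-2})$ and $\varphi'(\frac12)\ll1$, Lemma 2 is proved.

## 7. The asymptotic formula for sums of $H_j^3(\frac12)$

Now let $\nu=1$, $U=K^{1/5}$ and $q\le4K^{4/5}$. The errors (4.2) and (4.3), and the error in the diagonal term, are all $O(K^{23/15+\varepsilon})$.

No divisor problem has to be solved in this case. By (3.6), the contribution of $\mathcal N$ to (4.1) is
$$\ll K^\varepsilon\sum_{ab=q}\ \sum_{n\le K^{1+\varepsilon}}\frac{U^2\sqrt{an}}{\sqrt{bn}}\ll q^{1/2}U^2K^{1+\varepsilon}\ll K^{9/5+\varepsilon}.$$
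Hence (4.7) holds for $k=3$ with $\delta=\frac15$. Section 5 now gives (5.2), with leading coefficient $C_1a_3^*/6=a_3^*/9$. This is Theorem 1, subject to Lemma 1.

## 8. The contribution of the tail of $L_j(1)$

We complete both proofs by establishing Lemma 1.

Let $\pi_j$ be the symmetric square lift of $\psi_j$ to $\mathrm{GL}(3)$, constructed in [8]. Because the level is one, $\pi_j$ is cuspidal, self-dual and unramified at every prime. Also $\pi_j\not\simeq\pi_{j'}$ for $j\ne j'$, by Ramakrishnan's multiplicity one theorem [24]. Write
$$L(s,\pi_j\times\pi_{j'})=\sum_{n=1}^\infty\lambda_{j,j'}(n)n^{-s}.$$
This function is entire if $j\ne j'$. It satisfies the usual functional equation, with conductor one and nine gamma factors whose shifts are purely imaginary and $O(\kappa_j+\kappa_{j'})$; see [25, Section 2]. By X. Li's theorem [20],
$$\sum_n\lambda_{j,j}(n)n^{-1-\varepsilon}\ll\kappa_j^\varepsilon.\tag{8.1}$$

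Let $\mathbf m=(\mathbf m_p)$ run over the families of partitions with at most three parts, indexed by the primes, in which almost all $\mathbf m_p$ are empty. Put $N\mathbf m=\prod_pp^{|\mathbf m_p|}$. Let $s_j(\mathbf m)$ be the product over $p$ of the Schur polynomials $s_{\mathbf m_p}$, evaluated at the Satake parameters of $\pi_j$ at $p$. These numbers are real, and Cauchy's identity gives
$$\lambda_{j,j'}(n)=\sum_{N\mathbf m=n}s_j(\mathbf m)s_{j'}(\mathbf m).\tag{8.2}$$
The coefficient $c_j(n)$ is the value of $s_j(\mathbf m)$ for which $N\mathbf m=n$ and each $\mathbf m_p$ has at most one part. In particular,
$$c_j^2(n)\le\lambda_{j,j}(n),\qquad2|\lambda_{j,j'}(n)|\le\lambda_{j,j}(n)+\lambda_{j',j'}(n).\tag{8.3}$$
The bound $\omega_j\ll(\kappa_jY)^\varepsilon$ follows from (8.1) and (8.3).

For the rest of this section $j$ is restricted by $K\le\kappa_j\le4K$. Let $w(x)=v(x/2)-v(x)$, which is supported in $[1,4]$. Then
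$$L_j(1)-\omega_j=\sum_{l\ge0}R_j(2^lY),\qquad R_j(X)=\sum_n\frac{c_j(n)}n\,w\Big(\frac nX\Big).$$
We have
$$R_j(X)\ll K^\varepsilon\min(1,K/X).\tag{8.4}$$
For $X\le K$ this follows from (8.1) and (8.3). For $X>K$ it follows by Mellin inversion, since $L_j$ is entire and its functional equation gives $L_j(-\varepsilon+it)\ll K^{1+3\varepsilon}(1+|t|)^2$.

By (8.4), the terms with $2^lY>K^2$ contribute $O(K^{1+\varepsilon})$ to the sum in Lemma 1. It is therefore enough to treat a single $R_j=R_j(X)$ with $Y\le X\le K^2$.

**LEMMA 3.** *Fix an integer $r\ge1$, and suppose that $K^{5/r}\le X\le K^2$. For every set $\mathcal J$ of at most $K$ indices,*
$$\sum_{j\in\mathcal J}|R_j(X)|^{2r}\ll K^\varepsilon.$$

*Proof.* Put $N=X^r$. By Pieri's rule, $c_j(n_1)\cdots c_j(n_r)$ is a linear combination of the $s_j(\mathbf m)$ with $N\mathbf m=n_1\cdots n_r$. The coefficients are non-negative integers independent of $j$. On setting all Satake parameters equal to one, we see that their sum is at most $d_3(n_1)\cdots d_3(n_r)$, where $d_3$ is the ternary divisor function. Hence
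$$R_j^r=\sum_{N\le N\mathbf m\le4^rN}x(\mathbf m)s_j(\mathbf m),\qquad\sum_{\mathbf m}|x(\mathbf m)|^2\ll N^{\varepsilon-1}.$$

Choose a smooth function $w_1\ge0$, compactly supported in $(0,\infty)$, with $w_1\ge1$ on $[1,4^r]$. By duality, Schur's test and (8.2),
$$\sum_{j\in\mathcal J}|R_j|^{2r}\ll N^{\varepsilon-1}\max_{j\in\mathcal J}\sum_{j'\in\mathcal J}\Big|\sum_n\lambda_{j,j'}(n)\,w_1\Big(\frac nN\Big)\Big|.$$

For $j'=j$ the innermost sum is $O(NK^\varepsilon)$, by (8.1). For $j'\ne j$ we apply Mellin inversion and move to $\Re s=-\varepsilon$. The functional equation, together with (8.1) and (8.3), shows that the sum is $O(K^{9/2+\varepsilon})$ if all nine gamma factors are estimated in the same way. In fact the shifts are the numbers $i(a+b)$ with $a\in\{0,\pm2\kappa_j\}$ and $b\in\{0,\pm2\kappa_{j'}\}$. One of them is zero, so the sum is $O(K^{4+\varepsilon})$.

Since $|\mathcal J|K^4\le K^5\le N$, the lemma follows. ∎

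*The case $k=4$.* Here $X\ge K^{1/6}$, so Lemma 3 applies with $r=30$. Let $\mathcal J$ consist of $[K]$ indices for which $|R_j|$ is largest. Then $R_j\ll K^{-1/60+\varepsilon}$ for $j\notin\mathcal J$, and by (2.4),
$$\sum_{j\notin\mathcal J}\alpha_jH_j^4(\tfrac12)|R_j|\ll K^{119/60+\varepsilon}.$$
For the other indices, Hölder's inequality, (2.5) and Lemma 3 give
$$\sum_{j\in\mathcal J}\alpha_jH_j^4(\tfrac12)|R_j|\ll K^\varepsilon\Big(\sum_jH_j^{12}(\tfrac12)\Big)^{1/3}\Big(\sum_{j\in\mathcal J}|R_j|^{60}\Big)^{1/60}K^{2/3-1/60}\ll K^{119/60+\varepsilon}.$$
This proves Lemma 1 for $k=4$.

*The case $k=3$.* By (2.1),
$$R_j=\sum_{\ell\le4X}x_\ell\,t_j(\ell^2),\qquad x_\ell=\sum_{d\ge1}\frac{w(d^2\ell/X)}{d^2\ell}\ll(\ell X)^{-1/2}.$$
The large sieve (2.2) gives $\sum_j\alpha_jR_j^2\ll K^\varepsilon(K^2/X+X)$. In view of (8.4), it follows that $\sum_j\alpha_jR_j^4\ll K^{2+\varepsilon}/X$. By Hölder's inequality and (2.4),
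$$\sum_j\alpha_jH_j^3(\tfrac12)|R_j|\ll K^{2+\varepsilon}X^{-1/4}.$$
This suffices for $X\ge K^{4/5}$.

Suppose finally that $K^{2/5}\le X\le K^{4/5}$. We apply Lemma 2 with the auxiliary choice $U=K^\varepsilon$. By (3.4) and (3.6),
$$\mathcal H(f)+\mathcal E(f)\ll K^\varepsilon\big(K^2f^{-1/2}+f^{1/2}\big)\qquad(f\le K^6).$$
To the sum $\sum_j\alpha_jH_j^2(\frac12)R_j^2h_T(\kappa_j)$ we add the corresponding terms for the remaining $j$ and for the continuous spectrum. All the added terms are non-negative. Opening the square by the Hecke relations, we get
$$\sum_j\alpha_jH_j^2(\tfrac12)R_j^2h_T(\kappa_j)\le\sum_{\ell,\ell'}x_\ell x_{\ell'}\sum_{d\mid(\ell,\ell')^2}(\mathcal H+\mathcal E)\Big(\Big(\frac{\ell\ell'}d\Big)^2\Big).$$
The right-hand side is
$$\ll\frac{K^\varepsilon}X\sum_{\ell,\ell'\le4X}\Big(\frac{K^2(\ell,\ell')^2}{(\ell\ell')^{3/2}}+(\ell\ell')^{1/2}\Big)\ll K^\varepsilon\Big(\frac{K^2}X+X^2\Big)\ll K^{8/5+\varepsilon}.$$

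Since $\int_K^{4K}h_T(\kappa_j)\,dT/T\gg1$, we deduce that $\sum_j\alpha_jH_j^2(\frac12)R_j^2\ll K^{8/5+\varepsilon}$. The Cauchy–Schwarz inequality and (2.4) now give
$$\sum_j\alpha_jH_j^3(\tfrac12)|R_j|\ll K^{9/5+\varepsilon}.$$
Lemma 1 is proved, and with it Theorems 1 and 2.

## 9. The fifth moment of $H_j(\frac12)$

The approximation to $L_j(1)$ remains valid beyond the range of our theorems.

Fix real numbers $0<k<6$ and $0<\eta<1$, and put $\rho=1-k/6$ and $r=\lceil5/\eta\rceil$. For $K^\eta\le X\le K^2$, apply Lemma 3 to the $[K^\rho]$ indices for which $|R_j(X)|$ is largest. Every other index satisfies $R_j(X)\ll K^{\varepsilon-\rho/(2r)}$. For the selected indices we use (8.4) and the bound $H_j(\frac12)\ll K^{1/3+\varepsilon}$, which follows from (2.5). With $Y=K^\eta$ in (3.2), this yields
$$\sum_{K\le\kappa_j\le4K}\alpha_jH_j^k(\tfrac12)\,|L_j(1)-\omega_j|\ll K^{\varepsilon-\rho/(2r)}\sum_{K\le\kappa_j\le4K}H_j^k(\tfrac12)+K^{2-\rho+\varepsilon}.$$

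In particular, the unweighted fifth moment is determined, with a power saving, by the weighted sums $\sum\alpha_jH_j^5(\frac12)t_j(\ell^2)$ with $\ell\le2K^\eta$. We have not evaluated these sums. In the analogue of (4.1) the shift $m$ would be as large as $K$, and the argument of Section 4 does not extend to that situation.
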